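\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\s}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The exit time finite state projection scheme:\\
a short proof by counting visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exit time finite state projection (ETFSP) scheme of Kuntz, Thomas, Stan, and
Barahona approximates the exit distribution and occupation measure of a
continuous-time Markov chain by solving finitely many linear differential
equations. We give a short, self-contained proof of their main theorem: the
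approximations are increasing lower bounds, they come with error bounds, and
they converge in total variation. The proof rests on one identity, obtained by
counting the visits to a state in two ways. It uses no auxiliary chain, no
coupling, and no theory of minimal solutions, and it covers explosive chains
without a separate argument. The two formulas for the masses of the
approximations in the original statement are false in general. We prove the
correct ones and determine exactly when the original ones hold. All other
assertions are proved as originally stated.
\end{abstract}

\section{Introduction}

Run a continuous-time Markov chain until it first leaves a given set of states,
the \emph{domain}. The joint law of the time and place of departure is the
\emph{exit distribution}. The expected time spent in each state beforehand,
resolved in time, is the \emph{occupation measure}. For an infinite domain,
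these measures can rarely be computed exactly.

The \emph{finite state projection} (FSP) scheme of Munsky and Khammash
\cite{MK} approximates the law of a chain by keeping finitely many of its
forward equations. Kuntz, Thomas, Stan, and Barahona \cite{KTSB} adapted it to
exit problems. Their main result \cite[Thm.~1.1]{KTSB} says that the resulting
\emph{exit time finite state projection} (ETFSP) scheme bounds both measures
from below and converges to them, with a computable error bound for the exit
distribution.

Their proof, the only one we know of, couples the chain with auxiliary chains
that are absorbed outside the domain or outside a truncation. It then applies a
theorem on the FSP scheme and a characterisation of the exit distribution
through a minimal solution of an infinite system of equations. These results
occupy three appendices and depend on further results from \cite{Kthesis}.

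Here we replace all of this with one lemma. Lemma~\ref{lem} is a balance
equation for the chain killed on leaving an arbitrary set $A$. When $A$ is the
domain, it gives the exact measures. When $A$ is the truncated domain, it gives
the output of the scheme. The theorem follows because enlarging $A$ postpones
the killing.

The statement in \cite{KTSB} needs one amendment. Its expressions for the masses
of the two approximations, which recur in its expressions for the errors, fail
for a chain with three states (Sec.~\ref{sec:app}). Theorem~\ref{thm} gives the
correct expressions, and it implies the original ones whenever they are true.

\paragraph{Related literature}
The ingredients of our proof are classical. Decomposing a chain by its number
of jumps goes back to Feller \cite{Feller}, and killed laws are the taboo
probabilities of Chung \cite{Chung}. Monotone approximation by finite
truncations appears in \cite[Prop.~2.14]{Anderson}. The balance equation is an
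integrated forward equation, or equivalently Dynkin's formula for an indicator
function; see \cite{FMS} for general integral forms of the forward equation.
Our expression for the mean number of jumps is a case of L\'evy's formula
\cite{Bremaud}. Conditioning on the jump chain to obtain the forward equation
and its regularity follows Norris \cite[Sec.~2.8]{Norris}. Formulas expressing
an exit distribution through an occupation measure can be found in
\cite{IW,Syski,KTSB,Kbook,WS}. Our contribution is the reduction of the whole
theorem to one such identity, together with the correction. None of the results
just cited is used in the proof.

\subsection{The ETFSP scheme: setting and main result}

\subsubsection{Setting}
Let $X=\{X_t:0\le t<T_\infty\}$ be a minimal time-homogeneous chain on a
countable set $\s$, with initial distribution $\gamma$ and explosion time
$T_\infty$. Its rate matrix $Q=(q(x,y))$ is stable and conservative:
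$q(x,y)\ge0$ for $x\ne y$, and $-q(x,x)=\sum_{y\ne x}q(x,y)<\infty$. For
$A\subseteq\s$, put
\[
\tau_A:=\inf\{t\in[0,T_\infty):X_t\notin A\},\qquad \inf\emptyset:=\infty .
\]
Fix a domain $\D\subseteq\s$ and write $\tau:=\tau_\D$. The exit distribution
$\mu$ and the occupation measure $\nu$ are the measures on $[0,\infty)\times\s$
given, for Borel sets $B\subseteq[0,\infty)$, by
\begin{equation}\label{eq:def}
\mu(B,x):=\Pb(\tau\in B,\ X_\tau=x),\qquad
\nu(B,x):=\Eb\int_{B\cap[0,\tau\wedge T_\infty)}1_x(X_t)\,dt .
\end{equation}
Their masses are $\Pb(\tau<\infty)$ and $\Eb[\tau\wedge T_\infty]$. Their
\emph{densities} are functions $\mu(t,x)$ and $\nu(t,x)$ such that
\begin{equation}\label{eq:dens}
\mu(dt,x)=1_{\D^c}(x)\gamma(x)\,\delta_0(dt)+\mu(t,x)\,dt,\qquad
\nu(dt,x)=\nu(t,x)\,dt .
\end{equation}
As in \cite{KTSB}, pointwise statements refer to the versions that are
continuous in $t$. We prove that these exist.

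\subsubsection{The scheme}
Take a finite truncation $\s_r\subseteq\s$ and a final time
$t^r_f\in[0,\infty)$, and write $\D_r:=\D\cap\s_r$ and $\tau_r:=\tau_{\s_r}$.
On $[0,t^r_f]$, solve
\begin{align}
\dot\nu^r(t,x)&=\sum_{y\in\D_r}\nu^r(t,y)q(y,x),
&\nu^r(0,x)&=\gamma(x),\label{eq:nuode}\\
\dot\mu^r(t,x)&=\sum_{y,z\in\D_r}\nu^r(t,y)q(y,z)q(z,x),
&\mu^r(0,x)&=\sum_{y\in\D_r}\gamma(y)q(y,x),\label{eq:muode}
\end{align}
where $x\in\D_r$ in \eqref{eq:nuode} and $x\in\s_r\setminus\D$ in
\eqref{eq:muode}. Both functions are zero at all other $(t,x)$. The
approximating measures are
\begin{equation}\label{eq:approx}
\mu^r(dt,x):=1_{\s_r\setminus\D}(x)\gamma(x)\,\delta_0(dt)+\mu^r(t,x)\,dt,
\qquad \nu^r(dt,x):=\nu^r(t,x)\,dt .
\end{equation}

\subsubsection{Properties of the scheme}
Errors are measured in the total variation norm
$\norm{\rho}:=\sup_C|\rho(C)|$, where $C$ ranges over the measurable sets. For
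a non-negative measure, this is the mass.

\begin{theorem}[{\cite[Thm.~1.1]{KTSB}}, with the masses corrected]\label{thm}
Assume that
\begin{equation}\label{eq:int}
\sum_{x\in\D}\gamma(x)|q(x,x)|<\infty .
\end{equation}
Let $\s_0\subseteq\s_1\subseteq\cdots$ be finite subsets of $\s$, and let
$0\le t^0_f\le t^1_f\le\cdots$ be finite times. Then $\mu$ and $\nu$ have
continuous densities, and the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item (Lower bounds) For all $t\ge0$ and $x\in\s$,
\[
0\le\mu^0(t,x)\le\mu^1(t,x)\le\dots\le\mu(t,x),\qquad
0\le\nu^0(t,x)\le\nu^1(t,x)\le\dots\le\nu(t,x).
\]
\item (Masses) For every $r$,
\[
\mu^r([0,\infty),\s)=\Pb(\tau\le t^r_f,\ \tau<\tau_r),\qquad
\nu^r([0,\infty),\s)=\Eb[\tau\wedge\tau_r\wedge t^r_f].
\]
\item (Errors and error bounds) For every $r$,
\begin{align}
\norm{\mu-\mu^r}&=\Pb(\tau<\infty)-\Pb(\tau\le t^r_f,\ \tau<\tau_r)
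\label{eq:merr}\\
&\le 1-\gamma(\s_r\setminus\D)
-\sum_{x\in\s_r\setminus\D}\int_0^{t^r_f}\mu^r(t,x)\,dt=:\varepsilon_r,\notag\\
\norm{\nu-\nu^r}&=\Eb[\tau\wedge T_\infty]-\Eb[\tau\wedge\tau_r\wedge t^r_f]
\label{eq:nerr}\\
&\le\Eb[\tau]-\sum_{x\in\D_r}\int_0^{t^r_f}\nu^r(t,x)\,dt=:\varepsilon^\nu_r.
\notag
\end{align}
Moreover, $\norm{\mu-\mu^r}=\varepsilon_r$ if and only if $\Pb(\tau<\infty)=1$.
\item (Monotonicity) The sequences $\norm{\mu-\mu^r}$, $\varepsilon_r$,
$\norm{\nu-\nu^r}$, and $\varepsilon^\nu_r$ are non-increasing in $r$.
\item (Convergence) Suppose that $\bigcup_r\s_r=\s$ and $t^r_f\to\infty$. Then
$\norm{\mu-\mu^r}\to0$, and $\varepsilon_r\to0$ if and only if
$\Pb(\tau<\infty)=1$. If also $\Eb[\tau\wedge T_\infty]<\infty$, then
$\norm{\nu-\nu^r}\to0$.
\end{enumerate}
\end{theorem}

In place of the two expressions in (ii), which reappear in \eqref{eq:merr} and
\eqref{eq:nerr}, the statement in \cite{KTSB} has
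\begin{equation}\label{eq:printed}
\Pb(\tau\le t^r_f\wedge\tau_r)\qquad\text{and}\qquad
\Eb\big[(\tau\wedge t^r_f)1_{\{\tau\le\tau_r\}}\big].
\end{equation}
The hypotheses, the bounds $\varepsilon_r$ and $\varepsilon_r^\nu$, and the
remaining conclusions are unchanged.

\subsubsection{Paper structure}
Sec.~\ref{sec:pre} constructs the chain and proves the balance equation.
Sec.~\ref{sec:proof} deduces Theorem~\ref{thm} and its analogue for the
marginals. Sec.~\ref{sec:app} compares (ii) with \eqref{eq:printed}, and
Sec.~\ref{sec:disc} comments on the hypotheses.

\section{Preliminaries}\label{sec:pre}

We use the usual jump-and-hold construction, as does \cite{KTSB}. Let
$\lambda(x):=|q(x,x)|$ if this is non-zero and $\lambda(x):=1$ otherwise, and
define a stochastic matrix $\pi$ by
\begin{equation}\label{eq:pi}
\lambda(y)\pi(y,x)=q(y,x)+\lambda(x)1_x(y).
\end{equation}
Let $Y=\{Y_n\}_{n\in\n}$ be a discrete-time chain with initial distribution
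$\gamma$ and one-step matrix $\pi$. Let $\xi_0,\xi_1,\ldots\in(0,\infty)$ be
unit exponential variables, independent of each other and of $Y$. With
$\lambda_n:=\lambda(Y_n)$, set
\[
T_0:=0,\quad T_{n+1}:=T_n+\xi_n/\lambda_n,\quad T_\infty:=\lim_nT_n,\quad
X_t:=Y_n\ \text{ for }T_n\le t<T_{n+1}.
\]
For $A\subseteq\s$, let $\sigma_A:=\inf\{n:Y_n\notin A\}$. If $\sigma_A<\infty$,
then $\tau_A=T_{\sigma_A}<T_\infty$ and $X_{\tau_A}=Y_{\sigma_A}\notin A$.
Otherwise, $\tau_A=\infty$.

\subsection{The killed law and its balance equation}

The law of the chain killed on leaving $A$ is
\begin{equation}\label{eq:u}
u_A(t,x):=\Pb(X_t=x,\ t<\tau_A\wedge T_\infty)
=\sum_{n\ge0}\Pb(n<\sigma_A,\ Y_n=x,\ T_n\le t<T_{n+1}).
\end{equation}
It vanishes for $x\notin A$ and \emph{increases with $A$}. The associated net
flux into $x$ is
\[
f_A(t,x):=\sum_{y\in A}u_A(t,y)q(y,x).
\]
Only the term $y=x$ can be negative, so the sum is well defined in
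$(-\infty,\infty]$.

\begin{lemma}[Balance equation]\label{lem}
For all $A\subseteq\s$, $x\in\s$, and $t\ge0$,
\begin{equation}\label{eq:bal}
u_A(t,x)+\Pb(\tau_A\le t,\ X_{\tau_A}=x)=\gamma(x)+\int_0^tf_A(s,x)\,ds .
\end{equation}
If $x\notin A$ and $\sum_{y\in A}\gamma(y)|q(y,y)|<\infty$, then $f_A(\cdot,x)$
is finite and continuous on $[0,\infty)$.
\end{lemma}

\begin{proof}
\emph{The rate of jumps.} Given $Y$, the time $T_{n+1}$ is a sum of independent
exponentials. Its conditional density $h_n$ is given by
\[
h_0(t)=\lambda_0e^{-\lambda_0t},\qquad
h_n(t)=\lambda_n\int_0^th_{n-1}(s)e^{-\lambda_n(t-s)}\,ds\quad(n\ge1).
\]
By induction, $h_n$ depends only on $Y_0,\dots,Y_n$, is continuous on
$[0,\infty)$, and is at most $\lambda_0$. Since $e^{-\lambda_n(t-s)}$ is the
conditional probability that $T_{n+1}-T_n>t-s$, the same formulas say that
\[
h_n(t)=\lambda_n\Pb(T_n\le t<T_{n+1}\mid Y).
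\]
Let $J_n(y,z):=\{n<\sigma_A,\ Y_n=y,\ Y_{n+1}=z\}$. The Markov property of $Y$
at step $n$ and \eqref{eq:u} give
\begin{equation}\label{eq:rate}
\sum_{n\ge0}\Eb\big[h_n(t)1_{J_n(y,z)}\big]
=\pi(y,z)\sum_{n\ge0}\Eb\big[h_n(t)1_{\{n<\sigma_A,\,Y_n=y\}}\big]
=u_A(t,y)\lambda(y)\pi(y,z).
\end{equation}
Let $N(y,z)$ be the number of $n$ for which $J_n(y,z)$ occurs and
$T_{n+1}\le t$. Integrating \eqref{eq:rate} over $[0,t]$, we get
\[
\Eb[N(y,z)]=\int_0^tu_A(s,y)\lambda(y)\pi(y,z)\,ds .
\]

\emph{Counting visits.} Count the $n\in\n$ with $n\le\sigma_A$, $Y_n=x$, and
$T_n\le t$. Each such visit to $x$ begins either at time zero or with a jump
into $x$. Each also falls under exactly one of three cases: $n<\sigma_A$ and
$T_{n+1}\le t$; $n<\sigma_A$ and $t<T_{n+1}$; or $n=\sigma_A$. Hence, on every
path, with values in $[0,\infty]$,
\[
1_{\{X_0=x\}}+\sum_yN(y,x)
=\sum_zN(x,z)+1_{\{X_t=x,\;t<\tau_A\wedge T_\infty\}}
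+1_{\{\tau_A\le t,\;X_{\tau_A}=x\}} .
\]
Take expectations. The sum on the right has mean
$\lambda(x)\int_0^tu_A(s,x)\,ds$, which is finite. Subtracting it from both
sides and using \eqref{eq:pi} yields \eqref{eq:bal}.

\emph{Continuity.} Let $x\notin A$, put $z=x$ in \eqref{eq:rate}, and sum over
$y\in A$. On each path only $n=\sigma_A-1$ can contribute, so
\[
f_A(t,x)=\Eb\big[h_{\sigma_A-1}(t)\,
1_{\{0<\sigma_A<\infty,\;Y_{\sigma_A}=x\}}\big].
\]
The integrand is continuous in $t$ and at most $\lambda(Y_0)1_A(Y_0)$, whose
mean is at most $1+\sum_{y\in A}\gamma(y)|q(y,y)|$. Dominated convergence
finishes the proof.
\end{proof}

\section{Properties of the ETFSP scheme: proof of Theorem~\ref{thm} and bounds
on the marginals}\label{sec:proof}

Only one term on the left of \eqref{eq:bal} is present at a time. For $x\in A$,
the second term vanishes, and we obtain a differential equation for $u_A$ in
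integrated form. For $x\notin A$, the first vanishes, and we obtain the exit
distribution from $A$. We use both readings, first with $A=\D$ and then with
$A=\D_r$.

\begin{proof}[Proof of Theorem~\ref{thm}]
By \eqref{eq:bal}, $u_A(\cdot,x)$ is continuous for every $A$ and $x$. Applying
Tonelli's theorem to $\nu$ and \eqref{eq:bal} to $\mu$, we see that
\eqref{eq:dens} holds with
\begin{equation}\label{eq:exact}
\nu(t,x)=u_\D(t,x),\qquad \mu(t,x)=1_{\D^c}(x)f_\D(t,x).
\end{equation}
The second density is continuous by \eqref{eq:int} and Lemma~\ref{lem}.

Because $\D_r$ is finite, $f_{\D_r}(\cdot,x)$ is a finite sum of continuous
functions. Differentiating \eqref{eq:bal} for $x\in\D_r$ shows that $u_{\D_r}$
solves the finite linear system \eqref{eq:nuode}, whose solution is unique.
Next, \eqref{eq:muode} says that $\mu^r(t,x)$ and
$\sum_{z\in\D_r}\nu^r(t,z)q(z,x)$ have the same derivative and the same initial
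value. Therefore
\begin{equation}\label{eq:scheme}
\nu^r(t,x)=1_{\{t\le t^r_f\}}\,u_{\D_r}(t,x),\qquad
\mu^r(t,x)=1_{\{t\le t^r_f\}}1_{\s_r\setminus\D}(x)\,f_{\D_r}(t,x).
\end{equation}

(i) Compare \eqref{eq:exact} with \eqref{eq:scheme}. The function $u_A$ is
non-negative and increases with $A$. For $x\notin\D$ and $A\subseteq\D$, the
same is true of $f_A(\cdot,x)$, because $q(y,x)\ge0$ for all $y\in\D$. The
indicators in \eqref{eq:scheme} increase with $r$.

(ii) We have $\tau_{\D_r}=\tau\wedge\tau_r$. When this time is finite, the
state occupied at it lies in $\s_r\setminus\D$ exactly when $\tau<\tau_r$.
Summing \eqref{eq:bal} over $x\in\s_r\setminus\D$, with $A=\D_r$ and $t=t^r_f$,
thus gives the mass of $\mu^r$. For $\nu^r$,
\begin{equation}\label{eq:numass}
\nu^r([0,\infty),\s)=\int_0^{t^r_f}\Pb(t<\tau\wedge\tau_r\wedge T_\infty)\,dt
=\Eb[\tau\wedge T_\infty\wedge\tau_r\wedge t^r_f].
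\end{equation}
We may omit $T_\infty$ here because $\tau_r\le T_\infty$ almost surely. This is
clear if $\tau_r<\infty$. If $\tau_r=\infty$, then $Y$ stays in the finite set
$\s_r$, so $T_\infty\ge\sum_n\xi_n/\max_{\s_r}\lambda=\infty$ almost surely.

(iii) The measures $\mu^r$ and $\nu^r$ are finite. By (i) and a comparison of
the atoms in \eqref{eq:dens} and \eqref{eq:approx}, the measures $\mu-\mu^r$ and
$\nu-\nu^r$ are non-negative. Their norms are therefore their masses, which
gives the equalities in \eqref{eq:merr} and \eqref{eq:nerr}. By definition,
$\varepsilon_r=1-\norm{\mu^r}$ and $\varepsilon^\nu_r=\Eb[\tau]-\norm{\nu^r}$.
Hence $\norm{\nu-\nu^r}\le\varepsilon^\nu_r$, and
\begin{equation}\label{eq:gap}
\varepsilon_r=\norm{\mu-\mu^r}+\Pb(\tau=\infty),
\end{equation}
which proves the remaining claims.

(iv) Each of the four quantities is a constant minus one of the masses in (ii),
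and these masses are non-decreasing in $r$.

(v) If $t<T_\infty$, the path visits finitely many states during $[0,t]$, so
$t<\tau_r\wedge t^r_f$ for all large $r$. As $\tau<\infty$ implies
$\tau<T_\infty$, it follows that
\[
\{\tau\le t^r_f,\ \tau<\tau_r\}\uparrow\{\tau<\infty\},\qquad
\tau\wedge T_\infty\wedge\tau_r\wedge t^r_f\uparrow\tau\wedge T_\infty .
\]
By (ii), \eqref{eq:numass}, and monotone convergence, the masses of $\mu^r$ and
$\nu^r$ increase to those of $\mu$ and $\nu$. Now apply
\eqref{eq:merr}, \eqref{eq:nerr}, and \eqref{eq:gap}.
\end{proof}

\subsection*{Bounds on the marginals}
Let the subscripts $T$ and $S$ denote time and space marginals. For instance,
$\mu_T$ has density $\mu_T(t)=\sum_x\mu(t,x)$ away from its atom at zero, and
$\mu_S(x)=\mu([0,\infty),x)$. We recover \cite[Cor.~3.1]{KTSB}, with the
corrected masses.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm}, the quantities $\mu^r_T(t)$,
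$\mu^r_S(x)$, and $\nu^r_S(x)$ are non-decreasing in $r$ and are bounded above
by $\mu_T(t)$, $\mu_S(x)$, and $\nu_S(x)$, respectively. Parts (iii)--(v) also
hold for the errors of these marginals.
\end{corollary}

\begin{proof}
Sum or integrate (i) to get the first claim. For the second, $\mu-\mu^r$ and
$\nu-\nu^r$ are non-negative, so each has the same norm as its marginals.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{A three-state counterexample to the original mass formulas}
Let $\s=\{0,1,2\}$ and $q(0,1)=q(0,2)=q(1,2)=1$, with all other off-diagonal
rates zero. Take $X_0=0$, $\D=\{0,1\}$, $\s_r=\{0\}$, and $t^r_f=t>0$. Then
$\s_r\setminus\D$ is empty, and \eqref{eq:nuode} gives $\nu^r(s,0)=e^{-2s}$ for
$s\le t$. Directly from the scheme,
\[
\mu^r([0,\infty),\s)=0,\qquad \nu^r([0,\infty),\s)=\tfrac12(1-e^{-2t}).
\]
The time $\tau_r=T_1$ is exponential with rate $2$. The event
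$\{\tau\le\tau_r\}=\{Y_1=2\}$ has probability $\frac12$ and is independent of
$T_1$, and $\tau=T_1$ on it. So the expressions in \eqref{eq:printed} equal
$\frac12(1-e^{-2t})$ and $\frac14(1-e^{-2t})$, and neither is the corresponding
mass. Since $\Eb[\tau]=1$ is finite, both error formulas built on
\eqref{eq:printed} fail as well.

\subsection{When the original formulas hold}
For any chain, splitting according to the order of $\tau$ and $\tau_r$ in
Theorem~\ref{thm}(ii) gives
\begin{align*}
\mu^r([0,\infty),\s)&=\Pb(\tau\le t^r_f\wedge\tau_r)
-\Pb(\tau=\tau_r\le t^r_f),\\
\nu^r([0,\infty),\s)&=\Eb\big[(\tau\wedge t^r_f)1_{\{\tau\le\tau_r\}}\big]
+\Eb\big[(\tau_r\wedge t^r_f)1_{\{\tau_r<\tau\}}\big].
\end{align*}
Each formula in \eqref{eq:printed} is thus valid if and only if the last term on
its line vanishes. The first correction accounts for paths that leave the domain
and the truncation simultaneously, whose exit the scheme does not record. The
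second is the occupation time of paths that leave the truncation first, which
the scheme does record.

The first correction is zero if the chain starts in $\D$ and every jump from
$\D_r$ to $\D^c$ lands in $\s_r$. This is the case in the gene expression and
population models of \cite[Sec.~4]{KTSB}. The error bounds reported there are
unaffected by either correction, since $\varepsilon_r$ is computed from $\mu^r$
itself.

\section{Discussion}\label{sec:disc}

The proof comes down to the formulas \eqref{eq:exact} and \eqref{eq:scheme},
which express the exact and approximate densities through the same increasing
family $u_A$. Beyond the construction of the chain, it uses only the theorems of
Tonelli and of monotone and dominated convergence, the divergence of a sum of
independent unit exponentials, and uniqueness for finite linear systems of
differential equations. Explosions need no separate treatment because the count
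of visits is valid on every path.

The role of each hypothesis is also visible. Condition \eqref{eq:int} serves
only to make $\mu(\cdot,x)$ finite and continuous. Without it, (i)--(v) remain
true for the densities \eqref{eq:exact}, although $\mu(\cdot,x)$ may then be
infinite on a null set. The condition $\Eb[\tau\wedge T_\infty]<\infty$ in (v)
cannot be dropped: if it fails, \eqref{eq:nerr} gives
$\norm{\nu-\nu^r}=\infty$ for every $r$.

\end{document}
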